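\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\labelenumi}{(\theenumi)}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}

\title{Homomorphisms between principal series\\ of complex semisimple Lie groups via wall crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
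We give a short proof of Abe's criterion for the existence of nonzero homomorphisms and extensions between principal series of a complex semisimple Lie group.
It rests on translation functors, and it also yields his criterion for twisted Verma modules.
\end{abstract}

\section{Introduction}\label{sec:intro}
Consider two principal series representations of a complex semisimple Lie group $G$.
Abe~\cite{Abe} found a combinatorial condition which holds exactly when there is a nonzero homomorphism from the first to the second, and he showed that all $\Ext$-groups vanish when it fails.
He did the same for twisted Verma modules, extending the theorem of Verma~\cite{Ver} and Bernstein--Gelfand--Gelfand~\cite{BGG}.
The purpose of this paper is to prove both results more simply, for all parameters, singular and non-integral ones included.

We fix some notation.
Write $\fg$ for the Lie algebra of $G$, $U$ for its enveloping algebra and $Z$ for the center of $U$.
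Choose a Cartan subalgebra $\fh$ and positive roots $\Delta^+$ in the root system $\Delta$.
The Weyl group is $W$, its longest element is $w_0$, the weight lattice is $\cP$, and $\rho=\frac12\sum_{\alpha\in\Delta^+}\alpha$.
In the category $\cO$ we have the Verma module $M(\nu)$ of highest weight $\nu-\rho$ and the duality $\delta$ defined by a Chevalley involution $\sigma$.
Let $\cH$ be the category of Harish-Chandra modules, that is, of $\fg\oplus\fg$-modules of finite length which are locally finite under $\fk=\{(X,\sigma X)\mid X\in\fg\}$.
As usual we view its objects as $U$-bimodules, with $\fk\simeq\fg$ acting by the adjoint action.
For $M,N\in\cO$ let $L(M,N)\in\cH$ be the $\fk$-finite part of $\Hom_\C(M,N)$.
The principal series are the modules
\[
	I(\nu,\mu)=L(M(\nu),\delta M(\mu))\qquad(\nu,\mu\in\fh^*,\ \mu-\nu\in\cP).
\]
All $\Ext$-groups are Yoneda groups.
(By the Artin--Rees lemma, those of $\cH$ agree with the ones computed among all $\fk$-finite modules.)

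For $\lambda\in\fh^*$ we have the root system $\Delta_\lambda=\{\alpha\in\Delta\mid\langle\check\alpha,\lambda\rangle\in\Z\}$, with positive roots $\Delta_\lambda^+=\Delta_\lambda\cap\Delta^+$, simple roots $\Pi_\lambda$ and simple reflections $S_\lambda$.
Its Weyl group is $W_\lambda=\{w\in W\mid w\lambda-\lambda\in\Z\Delta\}$, with longest element $w_\lambda$.
These data depend only on $\lambda+\cP$.
The stabilizer of $\lambda$ is denoted by $W_\lambda^0$, and $\lambda$ is \emph{dominant} if $\langle\check\alpha,\lambda\rangle\ge0$ for all $\alpha\in\Delta_\lambda^+$.

Given a reduced expression $w=s_{\alpha_1}\dotsm s_{\alpha_l}$, set $\beta_i=s_{\alpha_1}\dotsm s_{\alpha_{i-1}}\alpha_i$.
Abe's set $A_w(\nu)$ consists of the last terms of all sequences $\nu=\nu_0,\nu_1,\dots,\nu_l$ such that, for each $i$,
\[
	\text{either}\quad\nu_i=\nu_{i-1},\qquad\text{or}\quad\nu_i=s_{\beta_i}\nu_{i-1}\ \text{ and }\ \langle\check\beta_i,\nu_{i-1}\rangle\in\Z_{<0}.
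\]
Reduced expressions are taken in $W_\lambda$ in Theorem~\ref{thm:ps} and in $W$ in Theorem~\ref{thm:tw}.
Their choice does not matter, by Lemma~\ref{lem:A}.

\begin{thm}[Abe]\label{thm:ps}
Suppose that $\lambda\in\fh^*$ is dominant.
For $i=1,2$ let $w_i\in W_\lambda$, $\mu_i\in\lambda+\cP$ and $I_i=I(w_i\lambda,\mu_i)$.
If
\[
	w_1^{-1}w_\lambda A_{w_\lambda w_1}(w_\lambda\mu_1)\cap W_\lambda^0w_2^{-1}A_{w_2}(\mu_2)\ne\emptyset,
\]
then $\Hom_\cH(I_1,I_2)\ne0$.
Otherwise $\Ext^k_\cH(I_1,I_2)=0$ for every $k\ge0$.
\end{thm}

For $w\in W$, Arkhipov's twisting functor on $\cO$ is denoted by $T_w$~\cite[\S6]{AL}.

\begin{thm}[Abe]\label{thm:tw}
For $i=1,2$ let $w_i\in W$, $\mu_i\in\fh^*$ and $M_i=T_{w_i}M(\mu_i)$.
If
\[
	w_1A_{w_1^{-1}}(\mu_1)\cap w_2w_0A_{w_0w_2^{-1}}(w_0\mu_2)\ne\emptyset,
\]
then $\Hom_\cO(M_1,M_2)\ne0$.
Otherwise $\Ext^k_\cO(M_1,M_2)=0$ for every $k\ge0$.
\end{thm}

The proof in \cite{Abe} (see also \cite{Abe2}) consists of two inductions along the four-term exact sequence of Duflo and Zelobenko.
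For principal series, their starting point is a substantial result in itself, obtained from Joseph's Enright functors, isomorphisms between principal series, the Bernstein--Gelfand equivalence~\cite{BG} and translation functors.
Of these tools we keep only the translation functors, and we use no four-term sequence.
Our observation is that when the source crosses the wall of $s$, the set of targets to which it maps is multiplied by the Bruhat cell $BsB$ (Theorem~\ref{thm:general}).
A principal series can be translated in each of its two parameters.
So we may start from the single source $U/U\mathfrak{m}$, with $\mathfrak{m}$ a maximal ideal of $Z$, and here the question is only whether the target has a $\fk$-fixed vector.

From \cite{Abe} we take the idea of carrying the vanishing of all $\Ext$-groups through the induction.
The wall-crossing sequences for principal series and twisted Verma modules are due to Irving~\cite{Irv} and Andersen--Lauritzen~\cite{AL}, and the conditions (F1) and (F2) below are modeled on some of the axioms in \cite[\S2]{AL}.
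Lemma~\ref{lem:wall} adapts the recursion of Gabber--Joseph~\cite{GJ} for extensions of Verma modules (see also Carlin~\cite{Car}).
Its first part reflects Rouquier's remark that shuffling is a derived equivalence~\cite[\S1]{AL}.
Endomorphisms and self-extensions of principal series were treated earlier by Stroppel~\cite{Str}.

\section{General theory}\label{sec:general}
Fix $\lambda\in\fh^*$.
Let $B$ be a Borel subgroup of a complex semisimple group with root system $\Delta_\lambda$.
Define an associative product $\star$ on subsets of $W_\lambda$ by
\[
	B\Sigma B\cdot B\Sigma'B=B(\Sigma\star\Sigma')B,
\]
and write $x$ for $\{x\}$.
For $s\in S_\lambda$ the multiplication rule for Bruhat cells~\cite[Ch.~IV, \S2]{Bou} reads
\begin{equation}\label{eq:rule}
	x\star s=\{xs\}\ \text{ if $xs>x$},\qquad x\star s=\{x,xs\}\ \text{ if $xs<x$},
\end{equation}
and symmetrically for $s\star x$.
In particular $\star$ depends only on the Coxeter system.
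We have
\begin{equation}\label{eq:rotate}
	\Sigma_1\cap(\Sigma_2\star\Sigma_3)\ne\emptyset
	\iff(\Sigma_2^{-1}\star\Sigma_1)\cap\Sigma_3\ne\emptyset
	\iff(\Sigma_1\star\Sigma_3^{-1})\cap\Sigma_2\ne\emptyset,
\end{equation}
because each condition says that $g_1=g_2g_3$ has a solution with $g_i\in B\Sigma_iB$.
If $\mu\in\lambda+\cP$ is dominant, then $W_\mu^0$ is generated by a subset of $S_\lambda$, so \eqref{eq:rule} gives $\Sigma\star W_\mu^0=\Sigma W_\mu^0$ and $W_\mu^0\star\Sigma=W_\mu^0\Sigma$.
Taking $\Sigma_1=y\star W_\mu^0$ in \eqref{eq:rotate}, we get
\begin{equation}\label{eq:rotate2}
	y\mu\in(\Sigma_2\star\Sigma_3)\mu\iff(\Sigma_2^{-1}\star y)\mu\cap\Sigma_3\mu\ne\emptyset.
\end{equation}

Abe's sets are products of this kind.
Part (2) of the next lemma is needed only for Theorem~\ref{thm:tw}.

\begin{lem}\label{lem:A}
Let $\mu$ be dominant and $x,y\in W_\mu$, and form $\star$ in $W_\mu$.
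\begin{enumerate}
\item For any reduced expression in $W_\mu$, we have $xA_{x^{-1}}(y\mu)=(x\star y)\mu$.
\item Let $w=xu$, where $u\in W$ and $u^{-1}\Delta_\mu^+\subset\Delta^+$.
For any reduced expression in $W$, we have $wA_{w^{-1}}(u^{-1}y\mu)=(x\star y)\mu$.
\end{enumerate}
\end{lem}
\begin{proof}
For $\Gamma\subset\fh^*$ put $D_\alpha\Gamma=s_\alpha\Gamma\cup\{\gamma\in\Gamma\mid\langle\check\alpha,\gamma\rangle\in\Z_{<0}\}$.
In terms of $\gamma_i=s_{\alpha_i}\dotsm s_{\alpha_1}\nu_i$, the condition defining $A_w(\nu)$ is $\gamma_i\in D_{\alpha_i}\{\gamma_{i-1}\}$.
Applying this to $w^{-1}$, we find
\[
	wA_{w^{-1}}(\nu)=D_{\alpha_1}\dotsm D_{\alpha_l}\{\nu\}\qquad(w=s_{\alpha_1}\dotsm s_{\alpha_l}\text{ reduced}).
\]

(1) Let $\alpha\in\Pi_\mu$ and $z\in W_\mu$.
The integer $\langle\check\alpha,z\mu\rangle$ is $\ge0$ if $s_\alpha z>z$ and $\le0$ if $s_\alpha z<z$, and when it is zero we have $s_\alpha z\mu=z\mu$.
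Hence $D_\alpha\{z\mu\}=(s_\alpha\star z)\mu$.
Iterating gives (1).

(2) Use induction on the length of $w$, for all $\mu$ at once.
If $w=e$, then $x=u=e$.
Otherwise write $w=sw'$, where $s=s_\alpha$ is the first letter.
If $\alpha\in\Delta_\mu$, then $\alpha\in\Pi_\mu$, and $w^{-1}\alpha<0$ forces $sx<x$.
As $w'=(sx)u$, our set is $D_\alpha((sx\star y)\mu)=(x\star y)\mu$.
If $\alpha\notin\Delta_\mu$, then $s$ maps $\Delta_\mu^+$ onto $\Delta_{s\mu}^+$, and the induction hypothesis applies with $s\mu,sxs,sys,su$ in place of $\mu,x,y,u$.
It gives $w'A_{w'^{-1}}(u^{-1}y\mu)=s(x\star y)\mu$, and on this set $D_\alpha$ acts as $s$.
\end{proof}

Now let $\cC$ be $\cO$ or $\cH$.
Let $\cC_\nu$ be the summand of $\cC$ on which $Z$ acts, from the left, with the generalized central character of $M(\nu)$, and let $\pr_\nu$ be the projection onto it.
Fix a regular dominant $\xi\in\lambda+\cP$.
For dominant $\mu\in\lambda+\cP$, let $V$ be the finite-dimensional simple module with extremal weight $\mu-\xi$.
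The translation functors for the left action are
\[
	\pi_\mu=\pr_\mu(V\otimes-)\colon\cC_\xi\to\cC_\mu,\qquad
	\iota_\mu=\pr_\xi(V^*\otimes-)\colon\cC_\mu\to\cC_\xi.
\]
They are exact and adjoint to each other on both sides, so both adjunctions hold for every $\Ext^k$.
The units and counits come from the coevaluation and evaluation maps of $V$.
For each $s=s_\alpha\in S_\lambda$, fix a dominant $\xi_s\in\lambda+\cP$ with stabilizer $\{e,s\}$.
(Since $\langle\check\alpha,\cP\rangle=\Z$, some element of $\lambda+\cP$ is orthogonal to $\alpha$.
Add to it a large multiple of an element of $\cP$ which is orthogonal to $\alpha$ and positive on the rest of $\Pi_\lambda$.)

A \emph{family} in $\cC$ is a collection of objects $X(\nu)\in\cC_\nu$, $\nu\in\lambda+\cP$, with the following properties for all $y\in W_\lambda$.
\begin{itemize}
\item[(F1)] For dominant $\mu\in\lambda+\cP$ we have $\pi_\mu X(y\xi)\simeq X(y\mu)$, and $\iota_\mu X(y\mu)$ has a filtration whose subquotients are the $X(yb\xi)$, $b\in W_\mu^0$.
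\item[(F2)] Let $s\in S_\lambda$ and $ys<y$.
Put $X'=X(y\xi)$, $X''=X(ys\xi)$, $\pi=\pi_{\xi_s}$ and $\iota=\iota_{\xi_s}$.
Then some morphism $\varphi\colon X''\to X'$ induces an isomorphism $\pi X''\simeq\pi X'=:\bar X$, and with this identification the unit $\eta$ and the counit $\varepsilon$ form an exact sequence
\[
	0\longrightarrow X'\xrightarrow{\ \eta\ }\iota\bar X\xrightarrow{\ \varepsilon\ }X''\longrightarrow0.
\]
\end{itemize}
We write $M\perp N$ if $\Ext^k(M,N)=0$ for all $k\ge0$.
We say that a condition \emph{decides} the pair $(M,N)$ if $\Hom(M,N)\ne0$ when it holds and $M\perp N$ when it fails.

\begin{lem}\label{lem:wall}
Let $(X',X'')$ and $(Y',Y'')$ be pairs as in \textup{(F2)}, for the same $s$.
\begin{enumerate}
\item $\Ext^k(X'',Y'')\simeq\Ext^k(X',Y')$ for all $k$.
\item If $\Hom(X',Y')\ne0$, then $\Hom(X'',Y')\ne0$.
\item If $X'\perp Y'$, then $\Ext^k(X'',Y')\simeq\Ext^k(X',Y'')$ for all $k$.
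\end{enumerate}
\end{lem}
\begin{proof}
(1) Consider the long exact sequences
\begin{gather*}
	\dotsb\to\Ext^k(X'',Y'')\to\Ext^k(\iota\bar X,Y'')\to\Ext^k(X',Y'')\to\dotsb,\\
	\dotsb\to\Ext^k(X',Y')\to\Ext^k(X',\iota\bar Y)\to\Ext^k(X',Y'')\to\dotsb.
\end{gather*}
Adjunction identifies both middle terms with $\Ext^k(\bar X,\bar Y)$, and both maps leaving them with $d^k\colon f\mapsto\varepsilon\circ\iota f\circ\eta$.
So both left terms are isomorphic, as vector spaces, to $\Ker d^k\oplus\Coker d^{k-1}$.

(2) Let $f\colon X'\to Y'$ be nonzero.
Then $\iota\pi f\circ\eta=\eta\circ f\ne0$, so $\pi f\ne0$.
Since $\pi\varphi$ is invertible, $f\circ\varphi\ne0$.

(3) We have $\Ext^k(X'',Y')\simeq\Ext^k(\iota\bar X,Y')\simeq\Ext^k(\bar X,\bar Y)\simeq\Ext^k(X',\iota\bar Y)\simeq\Ext^k(X',Y'')$.
The two outer isomorphisms follow from $X'\perp Y'$, and the two inner ones are adjunctions.
\end{proof}

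\begin{thm}\label{thm:general}
Let $X$ and $Y$ be families in $\cC$ and let $\Sigma\subset W_\lambda$.
Suppose that, for all $y\in W_\lambda$, the condition $y\in\Sigma$ decides $(X(w_\lambda\xi),Y(y\xi))$.
Then, for all dominant $\mu\in\lambda+\cP$ and all $y,z\in W_\lambda$, the condition $y\mu\in(\Sigma\star z)\mu$ decides $(X(w_\lambda z\mu),Y(y\mu))$.
\end{thm}
\begin{proof}
Put $\Gamma=\Sigma\star z$ and $X'=X(w_\lambda z\xi)$.
For $\mu=\xi$ we use induction on the length of $z$, the case $z=e$ being the hypothesis.
Assume the assertion for $z$.
Let $s\in S_\lambda$ satisfy $zs>z$, and put $X''=X(w_\lambda zs\xi)$.
Take any coset $\{y,ys\}$, with $ys<y$, and put $Y'=Y(y\xi)$ and $Y''=Y(ys\xi)$.
By Lemma~\ref{lem:wall}(1), the condition ``$y\in\Gamma$'' decides $(X'',Y'')$.
By Lemma~\ref{lem:wall}(2) and (3), the condition ``$y\in\Gamma$ or $ys\in\Gamma$'' decides $(X'',Y')$.
According to \eqref{eq:rule}, these conditions mean $ys\in\Gamma\star s$ and $y\in\Gamma\star s$ respectively.
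As $\Gamma\star s=\Sigma\star zs$, this is the assertion for $zs$.

For general $\mu$, (F1) gives $\Ext^k(X(w_\lambda z\mu),Y(y\mu))\simeq\Ext^k(X',\iota_\mu Y(y\mu))$, together with a filtration $0=N_0\subset N_1\subset\dotsb$ of $\iota_\mu Y(y\mu)$ with subquotients $Y(yb\xi)$, $b\in W_\mu^0$.
If no $yb$ lies in $\Gamma$, then $X'\perp\iota_\mu Y(y\mu)$.
Otherwise let $N_j/N_{j-1}$ be the first subquotient with $yb\in\Gamma$.
There is a nonzero map $X'\to N_j/N_{j-1}$, and it lifts to $N_j$ because $X'\perp N_{j-1}$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}
Each main theorem will follow from two applications of Theorem~\ref{thm:general}.
To produce families we use Jantzen's standard results on the translation of Verma modules (\cite[Kap.~2]{Jan}, \cite[7.1, 7.6, 7.12, 7.14]{Hum}).
Namely, translation functors commute with $\delta$, the modules $M(\nu)$ satisfy (F1), and for $z\in W_\lambda$, $s\in S_\lambda$ with $zs>z$ there is a non-split exact sequence
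\[
	0\to M(z\xi)\to\iota_{\xi_s}M(z\xi_s)\to M(zs\xi)\to0.
\]
Call an additive functor $\Phi\colon\cO\to\cC$ \emph{compatible} if it maps each $\cO_\nu$ to $\cC_\nu$ and there are isomorphisms $\Phi(V\otimes N)\simeq V\otimes\Phi N$ which are natural in $N$ and in the finite-dimensional module $V$, and which respect tensor products in $V$.
Such a functor commutes with the translation functors and with their units and counits.

\begin{lem}\label{lem:family}
Let $\Phi$ be a compatible functor.
\begin{enumerate}
\item If $\Phi$ is exact on modules with a Verma flag, and $u\in W$ satisfies $u^{-1}\Delta_\lambda^+\subset\Delta^+$, then $X(\nu)=\Phi M(u^{-1}w_\lambda\nu)$ is a family.
\item If $\Phi$ is exact on modules with a dual Verma flag, then $X(\nu)=\Phi\delta M(\nu)$ is a family.
\end{enumerate}
\end{lem}
\begin{proof}
Under these hypotheses $\Phi$ preserves (F1) and (F2), so we may take $\Phi$ to be the identity.
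We may also take $u=e$, because $u^{-1}$ maps $\Delta_\lambda^+$ onto $\Delta^+_{u^{-1}\lambda}$, and the pairs $(\xi,\mu)$ and $(u^{-1}\xi,u^{-1}\mu)$ define the same translation functors.
In both cases the quoted results give (F1) and, in the notation of (F2), a non-split exact sequence $0\to X'\to\iota\bar X\to X''\to0$, where $\bar X=\pi X'\simeq\pi X''$.
Since $\End\bar X=\C$, adjunction shows that the spaces $\Hom(X',\iota\bar X)$, $\Hom(\iota\bar X,X'')$ and $\Hom(\iota\bar X,X')$ are one-dimensional.
So the two maps in the sequence are $\eta$ and $\varepsilon$ up to scalars.
A nonzero map $\iota\bar X\to X'$ kills the submodule $X'$, because $\End X'=\C$ and the sequence does not split.
It therefore induces a nonzero $\varphi\colon X''\to X'$.
Finally $\iota\pi\varphi\circ\eta=\eta\circ\varphi\ne0$, so $\pi\varphi$ is nonzero, hence invertible.
\end{proof}

Note also that $\cO$ and $\cH$ decompose according to the central character and the class of the weights modulo $\Z\Delta$, where in $\cH$ we use the adjoint weights.
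If $\nu'\notin W_\nu\nu$, then $\nu'\notin W\nu$ or $\nu'-\nu\notin\Z\Delta$.
This will dispose of parameters in different orbits.

We begin with twisted Verma modules.
The functor $T_w$ is the composite of the functors $T_s$ along a reduced expression, it is exact on modules with a Verma flag, and $T_wM(\nu)$ has the same character as $M(w\nu)$ (\cite[\S6]{AL}, \cite[\S2]{AS}).
For a simple root $\alpha$ with Chevalley generators $E,F$, the module $T_{s_\alpha}N$ is $\Coker(N\to N[F^{-1}])$, twisted by an inner automorphism lifting $s_\alpha$.
Localization at $F$ and twisting by an element of the simply connected group both preserve central characters and commute canonically with $V\otimes-$.
Hence $T_w$ is compatible (cf.~\cite[\S3]{AS}).
We also recall why
\begin{equation}\label{eq:dominant}
	T_wM(\nu)\simeq M(w\nu)\qquad\text{for dominant $\nu$}.
\end{equation}
Let $v$ be the highest weight vector of $M(\gamma)$, where $m=\langle\check\alpha,\gamma\rangle\notin\Z_{<0}$.
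The class of $F^{-1}v$ is a highest weight vector of $T_{s_\alpha}M(\gamma)$, and it generates this module because $EF^{-k}v=-k(m+k)F^{-k-1}v$.
Comparing characters gives $T_{s_\alpha}M(\gamma)\simeq M(s_\alpha\gamma)$.
Iterating along a reduced expression gives \eqref{eq:dominant}.

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
Let $\lambda_i$ be the dominant weight in the orbit of $w_i\mu_i$ under its integral Weyl group.
Define $x_i\in W_{\lambda_i}$ by $x_i\Delta_{\lambda_i}^+=w_i\Delta^+\cap\Delta_{\lambda_i}$, and write $w_i=x_iu_i$.
Then $u_i^{-1}\Delta_{\lambda_i}^+\subset\Delta^+$, and $\mu_i=u_i^{-1}y_i\lambda_i$ for some $y_i\in W_{\lambda_i}$.
Apply Lemma~\ref{lem:A}(2) to $w_1=x_1u_1$ and to $w_2w_0=(x_2w_{\lambda_2})(w_{\lambda_2}u_2w_0)$.
The condition of the theorem becomes
\begin{equation}\label{eq:tw}
	(x_1\star y_1)\lambda_1\cap(x_2w_{\lambda_2}\star w_{\lambda_2}y_2)\lambda_2\ne\emptyset.
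\end{equation}
If $\lambda_1\ne\lambda_2$, then this fails, and $M_1$ and $M_2$ lie in different summands of $\cO$.
So let $\lambda_1=\lambda_2=\lambda$.
By Lemma~\ref{lem:family}(1) we have families
\[
	X_0(\nu)=M(w_\lambda\nu),\qquad X_i(\nu)=T_{w_i}M(u_i^{-1}w_\lambda\nu)\quad(i=1,2),
\]
and $M_i=X_i(w_\lambda y_i\lambda)$.

The module $X_0(w_\lambda\xi)=M(\xi)$ is projective.
The module $X_2(y\xi)$ has the character of $M(x_2w_\lambda y\xi)$, so $\xi-\rho$ is its highest weight if $y=w_\lambda x_2^{-1}$, and is not one of its weights otherwise.
Thus $y=w_\lambda x_2^{-1}$ decides $(X_0(w_\lambda\xi),X_2(y\xi))$.
By Theorem~\ref{thm:general}, $y\in w_\lambda x_2^{-1}\star x_1$ decides $(M(x_1\xi),X_2(y\xi))$.
Since $u_1^{-1}\xi$ is dominant, \eqref{eq:dominant} gives $M(x_1\xi)\simeq X_1(w_\lambda\xi)$.
By Theorem~\ref{thm:general} again, $w_\lambda y_2\lambda\in(w_\lambda x_2^{-1}\star x_1\star y_1)\lambda$ decides $(M_1,M_2)$.
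This condition is \eqref{eq:tw}, by \eqref{eq:rotate2}.
\end{proof}

We turn to principal series.
For finite-dimensional $V$, the definition of $L$ gives
\begin{equation}\label{eq:ktype}
	L(M,V\otimes N)=V\otimes L(M,N),\qquad\Hom_\fk(V,L(M,N))=\Hom_\fg(V\otimes M,N).
\end{equation}
By the first identity, $L(M(\nu),-)$ is compatible.
By the second, it is exact on modules with a dual Verma flag, since $V\otimes M(\nu)$ has a Verma flag and $\Ext^1_\cO(M(\gamma),\delta M(\gamma'))=0$ for all $\gamma,\gamma'$~\cite[3.3, 3.6]{Hum}.
So $I(\nu,\cdot)$ is a family for each $\nu\in\lambda+\cP$, by Lemma~\ref{lem:family}(2).
Moreover $I(\nu,\mu)$ is the $\fk$-finite dual of the $\fg\oplus\fg$-module $M(\mu)\otimes M(\nu)$.
Interchanging the two copies of $\fg$ preserves $\fk$, so it defines an autoequivalence of $\cH$ which takes $I(\nu,\mu)$ to $I(\mu,\nu)$.
We call it the \emph{flip}.

We need two classical facts about $U$~\cite[8.2--8.4]{Dix}.
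Let $\C_\nu$ be the one-dimensional $Z$-module given by the central character of $M(\nu)$.
By Kostant's theorem, $U$ is free over $Z$, and each simple finite-dimensional $V$ occurs in $U\otimes_Z\C_\nu$, under the adjoint action, with multiplicity $\dim V^\fh$.
By Duflo's theorem, $U\otimes_Z\C_\nu$ acts faithfully on $M(\nu)$.

\begin{lem}\label{lem:base}
For $x,y\in W_\lambda$, the condition $x=y$ decides $(I(w_\lambda\xi,w_\lambda\xi),I(x\xi,y\xi))$.
\end{lem}
\begin{proof}
The antidominant Verma module $M=M(w_\lambda\xi)$ is simple, so $M\simeq\delta M$.
Thus $U\otimes_Z\C_\xi$ embeds in $L(M,\delta M)=I(w_\lambda\xi,w_\lambda\xi)$.
By \eqref{eq:ktype}, the multiplicity of $V$ in the latter is the multiplicity of $M$ in a Verma flag of $V\otimes M$, which is $\dim V^\fh$.
So the embedding is an isomorphism.

The functor $U\otimes_Z-$, from finite-dimensional $Z$-modules to $\cH$, is left adjoint to $N\mapsto N^\fk$, and both functors are exact.
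Hence
\[
	\Ext^k_\cH(U\otimes_Z\C_\xi,N)\simeq\Ext^k(\C_\xi,N^\fk).
\]
For $N=I(x\xi,y\xi)$ we have $N^\fk=\Hom_\fg(M(x\xi),\delta M(y\xi))$, which is $\C_\xi$ if $x=y$ and zero otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ps}]
The two sets in the statement lie in $W_\lambda\mu_1$ and $W_\lambda\mu_2$ respectively.
The module $I_i$ lies in $\cH_{\mu_i}$, and its adjoint weights lie in $\mu_i-\lambda+\Z\Delta$.
So if the two orbits differ, then the sets are disjoint and $I_1$, $I_2$ lie in different summands of $\cH$.
We may therefore write $\mu_i=y_i\mu$ with $\mu$ dominant and $y_i\in W_\lambda$.

Fix $y\in W_\lambda$.
By Lemma~\ref{lem:base}, Theorem~\ref{thm:general} applies to the families $I(w_\lambda\xi,\cdot)$ and $I(y\xi,\cdot)$ with the subset $\{y\}$.
It shows that $w_2\lambda\in(y\star w_\lambda w_1)\lambda$ decides $(I(w_\lambda\xi,w_1\lambda),I(y\xi,w_2\lambda))$.
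By \eqref{eq:rotate}, this condition says that $y$ belongs to
\[
	\Sigma=w_2\star W_\lambda^0\star w_1^{-1}w_\lambda.
\]
After the flip, $y\in\Sigma$ decides $(I(w_1\lambda,w_\lambda\xi),I(w_2\lambda,y\xi))$.

Now apply Theorem~\ref{thm:general} to the families $I(w_1\lambda,\cdot)$ and $I(w_2\lambda,\cdot)$.
It shows that $y_2\mu\in(\Sigma\star w_\lambda y_1)\mu$ decides $(I_1,I_2)$.
By \eqref{eq:rotate2}, this condition is equivalent to
\[
	(w_1^{-1}w_\lambda\star w_\lambda y_1)\mu\cap W_\lambda^0(w_2^{-1}\star y_2)\mu\ne\emptyset.
\]
By Lemma~\ref{lem:A}(1), these two sets are $w_1^{-1}w_\lambda A_{w_\lambda w_1}(w_\lambda\mu_1)$ and $W_\lambda^0w_2^{-1}A_{w_2}(\mu_2)$.
\end{proof}

\end{document}
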